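\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
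\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\wF}{\mathsf{wF}}

\title[Rank $2$ weak Fano bundles in every dimension]{Rank two weak Fano bundles on singular Fano varieties of Picard rank one in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n \geq 3$, we construct infinitely many indecomposable rank two Fano bundles on log terminal Fano varieties that have the integral cohomology groups and the rational cohomology ring of $\P^{n}$. The bases are Schubert varieties of rank two Kac--Moody groups, and we classify all rank two weak Fano bundles on these Schubert varieties when $n \geq 5$. Exactly one series of indecomposable bundles is weak Fano but not Fano. It lives on a tower of Gorenstein canonical Fano varieties, each of which is the anticanonical model of a $\P^{1}$-bundle over the previous one. We also answer a question of Fukuoka--Hara--Ishikawa on a moduli space of bundles on the quadric threefold.
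\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

A vector bundle $\mcE$ on a normal $\Q$-Gorenstein projective variety $X$ is a \emph{Fano bundle} if $-K_{\P_{X}(\mcE)}$ is ample. Following Langer \cite{Langer98}, it is a \emph{weak Fano bundle} if $-K_{\P_{X}(\mcE)}$ is nef and big.
In rank two, these bundles are a test case for Hartshorne's conjecture \cite{Har74} that rank two bundles on $\P^{n}$ split for large $n$.
Mu\~{n}oz--Occhetta--Sol\'{a}~Conde \cite{MOS-class} classified rank two Fano bundles on Fano manifolds with $H^{2}(X,\Z) \simeq H^{4}(X,\Z) \simeq \Z$. The indecomposable ones form finitely many families and live in dimension at most five. They are stable, with one exception on $\P^{2}$ \cite{MOS-rank2}.

Rank two weak Fano bundles have been classified on projective spaces by Yasutake \cite{Yas12}, on Fano threefolds of Picard rank one by Fukuoka--Hara--Ishikawa \cite{FHI}, and on quadrics of higher dimension by Takahashi (see \cite{Tak26} and the references there). Again no indecomposable example appears above dimension five.
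This paper shows that the dimension bound, the finiteness and the stability all fail once mild singularities are allowed, even if $X$ has the cohomology groups of $\P^{n}$ in every degree.

\subsection{Existence in every dimension}

Our first result gives Fano bundles.

\begin{thm}\label{main-exist}
For all integers $n \geq 3$ and $m \geq 4$, there are a $\Q$-factorial log terminal Fano variety $X$ of dimension $n$ and a rank two vector bundle $\mcF$ on $X$ with the following properties.
\begin{enumerate}
\item $\Pic(X)=\Z H$ with $H$ ample, $H^{i}(X,\Z) \simeq H^{i}(\P^{n},\Z)$ for all $i$, and $H^{\ast}(X,\Q)=\Q[H]/(H^{n+1})$.
\item $\mcF$ is a Fano bundle with $c_{1}(\mcF)=H$ and $c_{2}(\mcF)=\frac{1}{m}H^{2}$.
\item $\mcF$ is not an extension of line bundles, and it is not slope semistable.
\end{enumerate}
Different values of $m$ give non-isomorphic varieties $X$.
\end{thm}

\subsection{Classification on Schubert varieties of rank two}

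These examples belong to a family indexed by the Cartan matrices
$\left(\begin{smallmatrix} 2 & -a \\ -b & 2 \end{smallmatrix}\right)$
with $a,b \geq 1$.
The flag variety $G/B$ of the corresponding Kac--Moody group has two $\P^{1}$-bundle structures. We write one of them as $\P(\mcF) \to G/P$, where $c_{1}(\mcF)=aH$.
If $ab \leq 3$, then $G/P$ is a Fano manifold, and $\mcF$ is one of five classical Fano bundles, up to a twist: the tangent bundle of $\P^{2}$, the null-correlation bundle on $\P^{3}$, the spinor bundle on $\Q^{3}$, the Cayley bundle on $\Q^{5}$, and the universal bundle on the $G_{2}$-Grassmannian.
If $ab \geq 4$, then $G/P$ is infinite-dimensional and contains exactly one Schubert variety $X_{n}=X_{n}(a,b)$ of each dimension $n$.
It is a $\Q$-factorial log terminal Fano variety satisfying Theorem~\ref{main-exist}~(1). We write $-K_{X_{n}} \sim_{\Q} \iota_{n}H$ and $\mcF_{n}:=\mcF|_{X_{n}}$. The number $\iota_{n}$ is computed in Proposition~\ref{prop-canonical}.

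\begin{thm}\label{main-class}
Suppose $ab \geq 4$ and $n \geq 5$.
A rank two vector bundle on $X_{n}(a,b)$ is weak Fano if and only if it is one of the following, up to tensoring with a line bundle.
\begin{enumerate}[label=(\roman*)]
\item $\mcO \oplus \mcO(uH)$, where $u$ is an integer with $0 \leq u \leq \iota_{n}$.
\item $\mcF_{n}$, where $a=1$. This is a Fano bundle.
\item $\mcF_{n}$, where $a=b=2$. This is not a Fano bundle.
\end{enumerate}
\end{thm}

\subsection{A tower of weak Fano bundles}

On a smooth Fano threefold of Picard rank one, a rank two weak Fano bundle that is not Fano has a twist with $c_{1}(\mcF)=c_{1}(X)$ \cite[Corollary~1.4]{FHI}. The anticanonical model of $\P(\mcF)$ is then a singular Fano variety of index two.
In case (iii), the passage from $X$ to this anticanonical model can be repeated forever.

\begin{thm}\label{main-tower}
Suppose $a=b=2$ and $n \geq 2$.
\begin{enumerate}
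\item $X_{n}$ has canonical local complete intersection singularities, $-K_{X_{n}} \sim 2H$, and $H^{n}=n!$.
\item $\mcF_{n}$ is an indecomposable weak Fano bundle with $c_{1}(\mcF_{n})=-K_{X_{n}}$. The anticanonical model of $\P(\mcF_{n})$ is $X_{n+1}$.
\item $\mcF_{n}(-H)$ is a specialization of the trivial bundle $\mcO_{X_{n}}^{\oplus 2}$.
\end{enumerate}
\end{thm}

Thus the analogue of Hartshorne's conjecture fails in every dimension $n \geq 2$ for canonical local complete intersection Fano varieties with the rational cohomology ring of $\P^{n}$. It fails even for topologically trivial bundles.
Our results do not decide Hartshorne's conjecture itself, nor its analogue for Fano manifolds, since all $X_{n}(a,b)$ with $n \geq 3$ are singular.

The varieties themselves are not new. Their cohomology rings are computed in \cite[Section~10]{Kit}, and Kac--Moody Schubert varieties are log Fano by \cite{AS14,KS14}.
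For $a=b=2$, the variety $X_{n}$ is a punctual Quot scheme, and Theorem~\ref{main-tower}~(1) is essentially known; see Ito \cite{Ito25} and the references there.
The relation between the affine Grassmannian and specializations of the trivial bundle, which underlies (3), appears in Kumar's work on the Koll\'{a}r--Peskine problem \cite{Kum12}.
Our contribution is the study of Fano and weak Fano bundles on these varieties.

\subsection{A moduli space on $\Q^{3}$}

We also settle a question on the smooth quadric threefold.
Let $M_{-1,4}$ be the moduli space of stable rank two bundles on $\Q^{3}$ with $(c_{1},c_{2})=(-1,4)$.
Fukuoka--Hara--Ishikawa proved that its open subset $M^{\wF}_{-1,4}$ of weak Fano bundles is irreducible of dimension $18$. They left open whether $M_{-1,4}$ is irreducible \cite[Theorem~1.2 and Remark~6.3]{FHI}.

\begin{thm}\label{main-moduli}
The moduli space $M_{-1,4}$ is reducible.
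\end{thm}

\subsection{Outline of the proofs}

Let $X'_{n}$ be the Schubert varieties for the other parabolic subgroup.
The second projection of $G/B$ restricts to a divisorial contraction $\P(\mcF_{n}) \to X'_{n+1}$.
Pushing divisors forward along these contractions computes all canonical classes by induction. This gives Theorem~\ref{main-exist} and most of Theorem~\ref{main-tower}.

For Theorem~\ref{main-class}, we regard $\P(\mcF'_{n-1}) \to X'_{n-1}$ as a family of lines on $X_{n}$.
Suppose that the splitting type of a weak Fano bundle $\mcE$ jumps in this family. Then the jumping locus contains a surface, which leaves only two possible values for the discriminant of $\mcE$. We show that both are incompatible with a jump.
Hence the splitting type is constant, and the pull-back of $\mcE$ to $\P(\mcF'_{n-1})$ is an extension of line bundles. The Kawamata--Viehweg vanishing theorem determines this extension.

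\subsection{Organization of this paper}

Section~\ref{sec-schubert} describes the varieties $X_{n}$ and the bundles $\mcF_{n}$.
We prove Theorem~\ref{main-exist} in Section~\ref{sec-exist}, Theorem~\ref{main-class} in Section~\ref{sec-class}, and Theorem~\ref{main-tower} in Section~\ref{sec-tower}.
Section~\ref{sec-moduli} proves Theorem~\ref{main-moduli} and is independent of the other sections.

\begin{NaC}
We work over $\C$.
\begin{itemize}
\item $\P(\mcE):=\Proj \Sym \mcE$. We often omit pull-backs of Cartier divisors from the notation.
\item For a rank two bundle $\mcE$ on $X_{n}$ with $n \geq 2$, the rational number $\delta(\mcE)$ is defined by $c_{1}(\mcE)^{2}-4c_{2}(\mcE)=\delta(\mcE)H^{2}$ in $H^{4}(X_{n},\Q)$. It does not change under twisting.
\item The \emph{gap} of $\mcO_{\P^{1}}(i) \oplus \mcO_{\P^{1}}(j)$ is $\lvert i-j \rvert$.
\item We use the Kawamata--Viehweg vanishing theorem in the following form \cite[Theorem~2.70]{KM98}. If $(Z,\Delta)$ is a projective klt pair and $D$ is a $\Q$-Cartier Weil divisor with $D-K_{Z}-\Delta$ ample, then $H^{i}(Z,\mcO_{Z}(D))=0$ for $i>0$.
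\item $\Q^{n}$ is the smooth $n$-dimensional quadric.
\end{itemize}
\end{NaC}

\section{Schubert varieties of rank two}\label{sec-schubert}

\subsection{The two projections}

\begin{nota}
Fix positive integers $a,b$ with $ab \geq 4$.
\begin{itemize}
\item $G$ is the Kac--Moody group with simple roots $\alpha_{1},\alpha_{2}$ such that $\langle \alpha_{2},\alpha_{1}^{\vee} \rangle=-a$ and $\langle \alpha_{1},\alpha_{2}^{\vee} \rangle=-b$. Its Weyl group is the infinite dihedral group generated by $s_{1}$ and $s_{2}$.
\item $B$ is the standard Borel subgroup, $P:=B \cup Bs_{2}B$, and $P':=B \cup Bs_{1}B$. The projections are $\pi \colon G/B \to G/P$ and $\pi' \colon G/B \to G/P'$.
\item $w_{n}:=\cdots s_{2}s_{1}$ and $w'_{n}:=\cdots s_{1}s_{2}$ are the alternating words of length $n$. We put
\[
X_{n}:=\overline{Bw_{n}P/P}, \quad X'_{n}:=\overline{Bw'_{n}P'/P'}, \quad Y_{n}:=\pi^{-1}(X_{n}), \quad Y'_{n}:=\pi'^{-1}(X'_{n}).
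\]
\end{itemize}
Every statement in this section has a counterpart in which $a$ and $b$, and the primed and unprimed objects, are exchanged.
\end{nota}

We use the following known facts. For (1)--(3), see \cite[Chapters~7 and~8]{Kum02}. For (4), see \cite{AS14,KS14}.

\begin{thm}\label{thm-facts}
\begin{enumerate}
\item The Schubert varieties in $G/B$, $G/P$ and $G/P'$ are normal and projective. Each is the disjoint union of its Bruhat cells, which are affine spaces.
\item The maps $\pi$ and $\pi'$ are $\P^{1}$-bundles. The relative tangent bundle of $\pi$ (resp. $\pi'$) has degree $-a$ (resp. $-b$) on the fibers of $\pi'$ (resp. $\pi$).
\item The fundamental weights define ample line bundles $H$ on $G/P$ and $H'$ on $G/P'$. The bundle $H$ (resp. $H'$) has degree one on the fibers of $\pi'$ (resp. $\pi$).
\item Let $Z \subset G/B$ be a Schubert variety with Schubert divisors $\partial_{i}$. There are positive integers $e_{i}$ such that $(Z,\sum_{i}(1-e_{i}/N)\partial_{i})$ is klt for every integer $N>\max_{i}e_{i}$.
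\end{enumerate}
\end{thm}

The varieties $Y_{n}$ and $Y'_{n}$ are the Schubert varieties of $w'_{n+1}$ and $w_{n+1}$ in $G/B$.
In a dihedral group, every element dominates all shorter elements in the Bruhat order. Hence the following hold for $n \geq 1$.
\begin{itemize}
\item $X_{n} \setminus X_{n-1} \simeq \A^{n}$ and $Y_{n} \setminus (Y_{n-1} \cup Y'_{n-1}) \simeq \A^{n+1}$.
\item The morphisms $\pi' \colon Y_{n-1} \to X'_{n}$ and $\pi \colon Y'_{n-1} \to X_{n}$ are birational.
\end{itemize}
Note that $Y_{0}$ is a fiber of $\pi$ and $Y'_{0}$ is a fiber of $\pi'$. We define
\[
\mcF_{n}:=\pi_{\ast}\mcO_{Y_{n}}(H') \quad \text{and} \quad \mcF'_{n}:=\pi'_{\ast}\mcO_{Y'_{n}}(H).
\]
Then $Y_{n}=\P_{X_{n}}(\mcF_{n})$ with tautological divisor $H'$, and $\mcF_{n}|_{X_{n-1}}=\mcF_{n-1}$.

\begin{lem}\label{lem-coh}
For $n \geq 1$, the variety $X_{n}$ is $\Q$-factorial and log terminal, with $\Cl(X_{n})=\Z[X_{n-1}]$ and $\Pic(X_{n})=\Z H$.
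Moreover, $H^{i}(X_{n},\Z) \simeq H^{i}(\P^{n},\Z)$ for all $i$, and $H^{\ast}(X_{n},\Q)=\Q[H]/(H^{n+1})$.
\end{lem}
\begin{proof}
Since $X_{n} \setminus X_{n-1}$ is an affine space, $[X_{n-1}]$ generates $\Cl(X_{n})$.
This group contains the ample Cartier divisor $H$, so it is infinite cyclic and $X_{n}$ is $\Q$-factorial.
As $H.X_{1}=1$, the class $H$ generates $\Pic(X_{n})$.
The $\P^{1}$-bundle $Y_{n}$ is also $\Q$-factorial, so it is log terminal by Theorem~\ref{thm-facts}~(4). Hence so is $X_{n}$.
The cell decomposition shows that $[X_{0}],\ldots,[X_{n}]$ is a basis of $H_{\ast}(X_{n},\Z)$. Together with $H^{n} \neq 0$, this gives the last two assertions.
\end{proof}

\begin{lem}\label{lem-chern}
We have $c_{1}(\mcF_{n})=aH$ and $c_{2}(\mcF_{n})=\frac{a}{b}H^{2}$. Also, $H^{2}.X_{2}=b$.
\end{lem}
\begin{proof}
The relative canonical class of $\pi$ is $c_{1}(\mcF_{n})-2H'$, and it has degree $a$ on $Y'_{0}$. Thus $c_{1}(\mcF_{n})=aH$, and likewise $c_{1}(\mcF'_{n})=bH'$.
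The tautological sequence on $Y_{n}$ is therefore
\begin{equation}\label{ex-taut}
0 \to \mcO(aH-H') \to \pi^{\ast}\mcF_{n} \to \mcO(H') \to 0.
\end{equation}
Suppose $n \geq 2$. On the ruled surface $Y'_{1}=\P(\mcF'_{1})$ we have $H^{2}=b$, $HH'=1$ and $H'^{2}=0$.
This surface maps birationally onto $X_{2}$. Hence $H^{2}.X_{2}=b$ and $c_{2}(\mcF_{n}).X_{2}=(aH-H')H'.Y'_{1}=a$.
\end{proof}

\subsection{Canonical divisors}

For $n \geq 1$, define positive integers $d_{n}$ and $d'_{n}$ by
\[
H|_{X_{n}} \sim d_{n}X_{n-1} \quad \text{and} \quad H'|_{X'_{n}} \sim d'_{n}X'_{n-1}.
\]
Then $d_{1}=d'_{1}=1$. We put $d_{0}=d'_{0}=0$.
The recursion in the next lemma is a case of the Chevalley formula (cf. \cite[Section~10]{Kit}).

\begin{lem}\label{lem-rec}
Let $n \geq 1$. On $Y_{n}$ we have
\begin{equation}\label{eq-div}
H \sim d_{n}Y_{n-1} \quad \text{and} \quad H' \sim d'_{n+1}Y_{n-1}+Y'_{n-1}.
\end{equation}
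Moreover,
\begin{equation}\label{eq-rec}
d'_{n+1}=ad_{n}-d'_{n-1} \quad \text{and} \quad d_{n+1}=bd'_{n}-d_{n-1}.
\end{equation}
\end{lem}
\begin{proof}
The first relation in (\ref{eq-div}) is pulled back from $X_{n}$.
The divisors $Y_{n-1}$ and $Y'_{n-1}$ generate $\Cl(Y_{n})$, so $H' \sim xY_{n-1}+yY'_{n-1}$ for some integers $x,y$.
Restricting to a general fiber of $\pi$ gives $y=1$.
The birational morphism $\pi' \colon Y_{n} \to X'_{n+1}$ contracts $Y'_{n-1}$ and maps $Y_{n-1}$ birationally onto $X'_{n}$. Pushing forward gives $x=d'_{n+1}$.

Now intersect the second relation with $H'$ and push it forward to $\Cl(X_{n})$.
The left hand side gives $c_{1}(\mcF_{n})=ad_{n}[X_{n-1}]$, and $\pi_{\ast}(H'.Y_{n-1})=[X_{n-1}]$.
The class $H'.Y'_{n-1}$ is zero if $n=1$, and is $d'_{n-1}[Y'_{n-2}]$ if $n \geq 2$. In both cases its image is $d'_{n-1}[X_{n-1}]$.
Hence $ad_{n}=d'_{n+1}+d'_{n-1}$.
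\end{proof}

\begin{prop}\label{prop-canonical}
For $n \geq 1$, we have $-K_{X_{n}} \sim (d_{n}+d'_{n-1}+1)X_{n-1}$. Thus $X_{n}$ is a Fano variety, and
\begin{equation}\label{eq-KY}
\iota_{n}=1+\frac{d'_{n-1}+1}{d_{n}}, \qquad -K_{Y_{n}} \sim_{\Q} 2H'+(\iota_{n}-a)H.
\end{equation}
\end{prop}
\begin{proof}
We prove the first formula for $X_{n}$ and $X'_{n}$ together, by induction. It holds for $X_{1} \simeq X'_{1} \simeq \P^{1}$. If it holds for $X_{n}$, then
\[
-K_{Y_{n}} \sim (d_{n}+d'_{n-1}+1)Y_{n-1}-aH+2H'.
\]
Pushing this forward to $X'_{n+1}$ and using Lemma~\ref{lem-rec}, we obtain
\[
-K_{X'_{n+1}} \sim (d_{n}+d'_{n-1}+1-ad_{n}+2d'_{n+1})X'_{n}=(d'_{n+1}+d_{n}+1)X'_{n}.
\]
This completes the induction. The formulas (\ref{eq-KY}) follow from (\ref{eq-div}).
\end{proof}

\section{Existence of Fano bundles}\label{sec-exist}

\subsection{Numerical preparation}

\begin{lem}\label{lem-growth}
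For $n \geq 0$, we have $d'_{n+1}>\frac{a}{2}d_{n}$ and $d_{n+1}>\frac{b}{2}d'_{n}$. In particular, $d_{n+2}>d_{n}$ and $d'_{n+2}>d'_{n}$.
\end{lem}
\begin{proof}
The case $n=0$ is clear. For $n \geq 1$, induction and $ab \geq 4$ give
\[
d'_{n+1}=ad_{n}-d'_{n-1}>\Bigl(a-\frac{2}{b}\Bigr)d_{n} \geq \frac{a}{2}d_{n}.
\]
The second inequality is symmetric. Combining the two gives $d_{n+2}>\frac{ab}{4}d_{n} \geq d_{n}$.
\end{proof}

\begin{lem}\label{lem-index}
Let $n \geq 3$.
\begin{enumerate}
\item If $a=b=2$, then $\iota_{n}=2$.
\item If $b \geq 2$ and $(a,b) \neq (2,2)$, then $1<\iota_{n}<2$.
\item If $b=1$, then $2<\iota_{n} \leq 3$. If moreover $n \geq 4$ and $\iota_{n}=3$, then $a=4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In this case $d_{n}=d'_{n}=n$ by (\ref{eq-rec}).

(2) We must show $d_{n}>d'_{n-1}+1$. By (\ref{eq-rec}) and Lemma~\ref{lem-growth}, $d_{n}>(b-\frac{2}{a})d'_{n-1}$.
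If $b \geq 3$, then $ab \geq 4$ gives $b-\frac{2}{a} \geq 2$, which suffices.
If $b=2$, then $a \geq 3$ and $d_{n}>\frac{4}{3}d'_{n-1}$. Since $d'_{2}=a$ and $d'_{3}=2a-1$, Lemma~\ref{lem-growth} gives $d'_{n-1} \geq 3$, which again suffices.

(3) Here $a \geq 4$ and $d'_{n-1}=d_{n}+d_{n-2}$. Thus $\iota_{n}=2+(d_{n-2}+1)/d_{n}$, which is at most $3$ by Lemma~\ref{lem-growth}.
For $n \geq 4$, the recursion (\ref{eq-rec}) gives
\[
d_{n}-d_{n-2}=(a-4)d_{n-2}+(d_{n-2}-d_{n-4}).
\]
This is at least $2$ if $a \geq 5$, and then $\iota_{n}<3$.
\end{proof}

\subsection{Positivity of $\mcF_{n}$}

\begin{prop}\label{prop-F}
\begin{enumerate}
\item For $n \geq 2$, the bundle $\mcF_{n}$ is not an extension of line bundles and is not slope semistable.
\item For $n \geq 3$, the bundle $\mcF_{n}$ is Fano if and only if $a=1$. It is weak Fano but not Fano if and only if $a=b=2$.
\end{enumerate}
\end{prop}
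\begin{proof}
The divisors $H$ and $H'$ are nef on $Y_{n}$, and $H.Y_{0}=H'.Y'_{0}=0$. Hence they span the nef cone. In particular, $\mcF_{n}$ is not ample.

(1) Suppose that $\mcF_{n}$ is an extension of $\mcO(iH)$ and $\mcO(jH)$. By Lemma~\ref{lem-chern}, $i+j=a$ and $ij=a/b$. Then $i,j>0$ and $\mcF_{n}$ is ample, a contradiction.

By (\ref{eq-div}), the class $H'-d'_{n+1}Y_{n-1}$ is effective. This gives a non-zero map
\[
\mcO_{X_{n}}(d'_{n+1}X_{n-1}) \to \mcF_{n}
\]
on the smooth locus of $X_{n}$, and hence on $X_{n}$ by reflexivity.
The source has first Chern class $(d'_{n+1}/d_{n})H$, and $d'_{n+1}/d_{n}>a/2$ by Lemma~\ref{lem-growth}. So it destabilizes $\mcF_{n}$.

(2) The divisor $H'$ is big, since $Y_{n} \to X'_{n+1}$ is birational.
By (\ref{eq-KY}), $\mcF_{n}$ is therefore Fano if and only if $\iota_{n}>a$, and weak Fano if and only if $\iota_{n} \geq a$.
Lemma~\ref{lem-index} shows that $\iota_{n}>a$ if $a=1$, that $\iota_{n}=a$ if $a=b=2$, and that $\iota_{n}<a$ in all other cases.
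\end{proof}

\subsection{Proof of Theorem~\ref{main-exist}}
Take $(a,b)=(1,m)$, $X:=X_{n}$ and $\mcF:=\mcF_{n}$.
The properties (1)--(3) follow from Lemmas~\ref{lem-coh} and~\ref{lem-chern} and Propositions~\ref{prop-canonical} and~\ref{prop-F}.
By Lemma~\ref{lem-chern}, $H^{2}$ is $m$ times a generator of $H^{4}(X,\Z)$. Hence $X$ determines $m$. \qed

\begin{rem}
We have $d_{3}=ab-1$ and $d_{4}=b(ab-2)$, so $d_{n}>1$ for all $n \geq 3$ by Lemma~\ref{lem-growth}. Thus $X_{n-1}$ is not a Cartier divisor, and $X_{n}$ is singular for $n \geq 3$.
\end{rem}

\section{Classification on $X_{n}$}\label{sec-class}

In this section, a \emph{line} on $X_{n}$ means the image under $\pi$ of a fiber of $\pi' \colon Y'_{n-1} \to X'_{n-1}$. Lines have $H$-degree one. By the restriction of a bundle to a line, we mean its pull-back to that fiber. Lines on $X'_{n}$ are defined symmetrically.

For a vector bundle $\mcE$ on $X_{n}$, let $\mcV$ denote its pull-back to $Y'_{n-1}$. Since $Y'_{n-1} \to X_{n}$ is birational and $X_{n}$ is normal, we have
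\begin{equation}\label{eq-push}
\pi_{\ast}\mcV \simeq \mcE.
\end{equation}

\subsection{Constancy of the splitting type}

\begin{lem}\label{lem-surface}
Let $\mcE$ be a rank two bundle on $X_{n}$. Suppose that $\mcE$ has the same gap $u>0$ on all lines parametrized by an irreducible closed surface in $X'_{n-1}$. Then
\[
\delta(\mcE)=u^{2} \quad \text{or} \quad \delta(\mcE)=\Bigl(1-\frac{4}{ab}\Bigr)u^{2}.
\]
\end{lem}
\begin{proof}
Let $S$ be a resolution of this surface, and let $T \to S$ be the pull-back of the $\P^{1}$-bundle $\pi'$.
By cohomology and base change, the relative Harder--Narasimhan filtration is an exact sequence
\[
0 \to \mcO(L_{1}) \to \mcV|_{T} \to \mcO(L_{2}) \to 0
\]
with $L_{1}-L_{2}=uH+M$ for some $M \in \Pic(S)$. Hence $\delta(\mcE)H^{2}=(uH+M)^{2}$ in $H^{4}(T,\Q)$.

Put $e:=\delta(\mcE)-u^{2}$. By Lemma~\ref{lem-chern} for $\mcF'_{n-1}$, the Grothendieck relation on $T$ is $H^{2}=bHH'-\frac{b}{a}H'^{2}$. Therefore
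\[
e\Bigl(bHH'-\frac{b}{a}H'^{2}\Bigr)=2uHM+M^{2}.
\]
The ring $H^{\ast}(T,\Q)$ is free over $H^{\ast}(S,\Q)$ with basis $1,H$. So on $S$ we have
\[
2uM=ebH' \quad \text{and} \quad M^{2}=-\frac{eb}{a}H'^{2}.
\]
Since $H'^{2}>0$ on $S$, it follows that $e^{2}b^{2}/(4u^{2})=-eb/a$. Hence $e=0$ or $e=-4u^{2}/(ab)$.
\end{proof}

\begin{prop}\label{prop-uniform}
Let $n \geq 5$ and let $\mcE$ be a rank two weak Fano bundle on $X_{n}$. Then $\mcE$ has the same gap $u$ on all lines, and $u \leq \iota_{n}$.
\end{prop}
\begin{proof}
If $\mcE$ has gap $u$ on a line, then $-K_{\P(\mcE)}$ has degree $\iota_{n}-u$ on a minimal section over that line. Hence $u \leq \iota_{n} \leq 3$ by Lemma~\ref{lem-index}.

Suppose that the gap is not constant. Its parity is constant, so its set of values is $\{0,2\}$ or $\{1,3\}$.
Let $J \subsetneq X'_{n-1}$ be the non-empty closed set where it takes the larger value. We derive a contradiction in three steps.

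\emph{Step 1.} We show that $\dim J \geq 2$.
Twist $\mcE$ so that its degree on lines is $-2$ or $-1$, and let $\chi \in \{0,1\}$ be its Euler characteristic on lines.
Then $J$ is the support of $R^{1}\pi'_{\ast}\mcV$.
Locally on $X'_{n-1}$, this sheaf is the cokernel of a matrix $\mcO^{\oplus (r+\chi)} \to \mcO^{\oplus r}$.
Thus $J$ is defined by the maximal minors of this matrix, and has codimension at most $\chi+1 \leq 2$.
Hence $\dim J \geq n-3 \geq 2$, and Lemma~\ref{lem-surface} applies.

Choose an irreducible curve in $X'_{n-1}$ that meets $J$ and is not contained in $J$. Let $C$ be its normalization, and let $q \colon R \to C$ be the pull-back of $\pi'$.
On the ruled surface $R$ we have $H^{2}=b\,(H'.C)>0$.

\emph{Step 2.} Suppose that the values are $0$ and $2$. Lemma~\ref{lem-surface} and $ab \geq 4$ give $\delta(\mcE) \geq 0$.
Twist $\mcE$ so that $c_{1}(\mcE)=0$.
Then $q_{\ast}(\mcV(-H)|_{R})=0$, while $R^{1}q_{\ast}(\mcV(-H)|_{R})$ is a non-zero torsion sheaf. By the Riemann--Roch theorem,
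\[
0>\chi(\mcV(-H)|_{R})=2\chi(\mcO_{R}(-H))-c_{2}(\mcV|_{R})=\frac{1}{4}\delta(\mcE)H^{2}.
\]
This contradicts $\delta(\mcE) \geq 0$.

\emph{Step 3.} Suppose that the values are $1$ and $3$. Then $\iota_{n}=3$, so $(a,b)=(4,1)$ by Lemma~\ref{lem-index}.
Lemma~\ref{lem-surface} gives $\delta(\mcE) \in \{0,9\}$.
By Lemma~\ref{lem-chern}, $H^{2}$ generates $H^{4}(X_{n},\Z)$. As $c_{1}(\mcE)$ is odd, $\delta(\mcE)$ is an odd integer. Hence $\delta(\mcE)=9$.

Twist $\mcE$ so that $c_{1}(\mcE)=3H$. Then $\mcE$ is nef and $c_{2}(\mcE)=0$.
Since $c_{1}^{2}>4c_{2}$ on $R$, Bogomolov's instability theorem gives an exact sequence
\[
0 \to \mcO_{R}(D_{1}) \to \mcV|_{R} \to \mcI_{Z}(D_{2}) \to 0,
\]
where $Z$ is a finite scheme and $D_{1}-D_{2}$ lies in the positive cone of $R$.
The map $\mcV|_{R} \to \mcO_{R}(D_{2})$ is surjective outside a finite set, so $D_{2}$ is nef. Thus all three terms on the right of
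\[
0=c_{2}(\mcV|_{R})=(D_{1}-D_{2}).D_{2}+D_{2}^{2}+\operatorname{length}(Z)
\]
are non-negative, and hence zero. So $Z$ is empty, and $D_{2} \equiv 0$ by the Hodge index theorem.
Then $\mcV$ has gap $3$ on every fiber of $q$, which contradicts the choice of $C$.
\end{proof}

\subsection{Bundles with constant splitting type}

\begin{lem}\label{lem-trivial}
Let $n \geq 1$. A vector bundle on $X_{n}$ or on $X'_{n}$ that is trivial on all lines is trivial.
\end{lem}
\begin{proof}
This is clear for $n=1$. Let $n \geq 2$. By symmetry, we may consider a bundle $\mcE$ on $X_{n}$.
By cohomology and base change, $\mcV \simeq \pi'^{\ast}\mcG$ for a vector bundle $\mcG$ on $X'_{n-1}$.
The lines on $X'_{n-1}$ come from the fibers of $\pi \colon Y_{n-2} \to X_{n-2}$. These fibers lie in $Y'_{n-1}$, and $\mcV$ is trivial on them.
By induction $\mcG$ is trivial. Hence so is $\mcE$, by (\ref{eq-push}).
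\end{proof}

\begin{lem}\label{lem-ext}
If $b \geq 2$ and $r \geq 1$, then $h^{1}(Y'_{r},\mcO(aH-2H')) \leq 1$.
\end{lem}
\begin{proof}
Put $L:=aH-2H'$ and $D:=Y_{r-1} \subset Y'_{r}$.
By Lemma~\ref{lem-chern}, $L|_{D}$ is the relative canonical class of $D \to X_{r-1}$. Thus $H^{1}(D,\mcO(L)|_{D}) \simeq H^{0}(X_{r-1},\mcO)=\C$.
It therefore suffices to show $H^{1}(Y'_{r},\mcO(L-D))=0$.

The counterparts of (\ref{eq-div}) and (\ref{eq-KY}), together with (\ref{eq-rec}), give
\[
D \sim_{\Q} H-\frac{d_{r+1}}{d'_{r}}H' \quad \text{and} \quad -K_{Y'_{r}} \sim_{\Q} 2H+\frac{d'_{r}+1-d_{r+1}}{d'_{r}}H'.
\]
Hence
\[
(L-D)-(K_{Y'_{r}}+D) \sim_{\Q} aH+\frac{d_{r+1}+1-d'_{r}}{d'_{r}}H'.
\]
This class is ample, because $d_{r+1}>\frac{b}{2}d'_{r} \geq d'_{r}$.
So $(L-D)-(K_{Y'_{r}}+(1-\varepsilon)D)$ is ample for small rational $\varepsilon>0$.
Since $Y'_{r}$ is $\Q$-factorial, the pair $(Y'_{r},(1-\varepsilon)D)$ is klt by Theorem~\ref{thm-facts}~(4) with $N \gg 0$.
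The Kawamata--Viehweg vanishing theorem now gives the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main-class}}

Let $\xi$ be the tautological divisor of $\mcO \oplus \mcO(uH)$ with $u \geq 0$. It is nef, and the anticanonical class of the projectivization is $2\xi+(\iota_{n}-u)H$. This class is ample if $u<\iota_{n}$. If $u=\iota_{n}$, it is nef and big, because $\xi^{n+1}=u^{n}H^{n}>0$.
So the bundles in (i) are weak Fano. The assertions in (ii) and (iii) are Proposition~\ref{prop-F}~(2).

Conversely, let $\mcE$ be a rank two weak Fano bundle on $X_{n}$. By Proposition~\ref{prop-uniform}, it has a constant gap $u \leq \iota_{n}$ on lines. Twist $\mcE$ so that $c_{1}(\mcE)=uH$.
If $u=0$, then $\mcE$ is trivial by Lemma~\ref{lem-trivial}.

Suppose $u>0$. Since $\Pic(X'_{n-1})=\Z H'$, the relative Harder--Narasimhan filtration on $Y'_{n-1}$ has the form
\begin{equation}\label{ex-HN}
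0 \to \mcO(uH-kH') \to \mcV \to \mcO(kH') \to 0
\end{equation}
for some integer $k$.
On the surface $Y_{1} \subset Y'_{n-1}$ we have $HH'=1$ and $H'^{2}=a$, and $\mcV|_{Y_{1}}$ is pulled back from the curve $X_{1}$. Hence
\[
0=c_{2}(\mcV).Y_{1}=k(u-ka).
\]

Assume $k=0$. By (\ref{eq-push}), the two maps in (\ref{ex-HN}) are pulled back from $X_{n}$. They form an exact sequence $0 \to \mcO(uH) \to \mcE \to \mcO \to 0$, since exactness can be checked on the fibers of these bundles.
It splits, because $H^{1}(X_{n},\mcO(uH))=0$ by the Kawamata--Viehweg vanishing theorem. This is case (i).

Assume $k \neq 0$. Then $u=ka$, so $k \geq 1$ and $ka \leq \iota_{n}$.
By Lemma~\ref{lem-index}, either $a=1$ and $\iota_{n}<2$, or $a=b=\iota_{n}=2$. In both cases $k=1$, $u=a$ and $b \geq 2$.
Now (\ref{ex-HN}) and the restriction of (\ref{ex-taut}) to $Y'_{n-1}$ define two classes in $H^{1}(Y'_{n-1},\mcO(aH-2H'))$.
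Both are non-zero, since both middle terms are trivial on $Y_{0}$, whereas $H'.Y_{0}=1$.
They are proportional by Lemma~\ref{lem-ext}. Hence $\mcV \simeq \pi^{\ast}\mcF_{n}|_{Y'_{n-1}}$, and $\mcE \simeq \mcF_{n}$ by (\ref{eq-push}).
This is case (ii) or (iii). \qed

\section{The tower of weak Fano bundles}\label{sec-tower}

In this section $a=b=2$. Then $d_{n}=d'_{n}=n$, and the symmetry of the Cartan matrix gives $(X_{n},\mcF_{n}) \simeq (X'_{n},\mcF'_{n})$.

\subsection{The lattice model}

We recall the standard description of the affine flag variety of $\mathrm{SL}_{2}$ (see \cite[Chapter~13]{Kum02}).
The ind-varieties $G/P$ and $G/P'$ parametrize the homothety classes of $\C[[t]]$-lattices $\Lambda \subset \C((t))^{2}$ of the two parities. The fiber of $G/B$ over $\Lambda$ is the line $\P(\Lambda/t\Lambda)$ of sublattices of colength one.

Let $\Quot_{n}$ be the Quot scheme of length $n$ quotients of $\mcO_{\A^{1}}^{\oplus 2}$. It is smooth of dimension $2n$.
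Let $Q_{n}$ be the scheme-theoretic fiber of $\Quot_{n} \to \Sym^{n}\A^{1} \simeq \A^{n}$ over $n[0]$. It is a normal projective variety of dimension $n$ (see \cite{Ito25}).
Its points are the sublattices of $\C[[t]]^{2}$ of colength $n$.
Thus $Q_{n}$ is a $B$-stable subvariety of dimension $n$ in $G/P$ or $G/P'$, and we identify it with $X_{n}$.

\subsection{Proof of Theorem~\ref{main-tower}}

We have $H^{n}=d_{1} \cdots d_{n}=n!$.
Proposition~\ref{prop-canonical} gives $-K_{X_{n}} \sim 2nX_{n-1} \sim 2H$, which is $c_{1}(\mcF_{n})$ by Lemma~\ref{lem-chern}.
Hence
\[
-K_{Y_{n}} \sim 2H' \sim \pi'^{\ast}(-K_{X'_{n+1}}).
\]
So $\pi' \colon Y_{n} \to X'_{n+1} \simeq X_{n+1}$ is a crepant birational morphism onto a normal variety with ample anticanonical divisor.
Therefore $\mcF_{n}$ is weak Fano, and $X_{n+1}$ is the anticanonical model of $Y_{n}=\P(\mcF_{n})$.
The bundle $\mcF_{n}$ is indecomposable by Proposition~\ref{prop-F}~(1). This proves (2).

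If $X_{n}$ has canonical singularities, then so does the $\P^{1}$-bundle $Y_{n}$, and so does its crepant image $X_{n+1}$. Since $X_{1}=\P^{1}$, all $X_{n}$ are canonical.
The scheme $Q_{n}$ has codimension $n$ in the smooth scheme $\Quot_{n}$ and is cut out by $n$ equations. So it is a local complete intersection. This proves (1).

Let $\mcK \subset \mcO^{\oplus 2}$ be the universal kernel on $Q_{n} \times \A^{1}$.
It is flat over $Q_{n}$ and locally free on every fiber $\A^{1}$, so it is locally free of rank two.
The universal quotient is supported on $t=0$. Thus $\mcK_{s}:=\mcK|_{Q_{n} \times \{s\}}$ is trivial for $s \neq 0$, and in particular $c_{1}(\mcK_{0})=0$.
The fiber of $\mcK_{0}$ at $\Lambda$ is $\Lambda/t\Lambda$, so $\P(\mcK_{0}) \simeq \P(\mcF_{n})$ over $X_{n}$.
Hence $\mcK_{0} \simeq \mcF_{n}(-H)$, which proves (3). \qed

\begin{rem}
The general fiber of $\Quot_{n} \to \A^{n}$ is $(\P^{1})^{n}$. So $X_{n}$ is smoothable, but this smoothing has Picard rank $n$.
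\end{rem}

\section{The moduli space $M_{-1,4}$}\label{sec-moduli}

In this section we work on $\Q^{3}$, and $H$ is the hyperplane class. The class $H^{2}$ is twice the class of a line.
We use the analogue of the generalized null-correlation monads on $\P^{3}$ studied by Ein \cite{Ein88}.

Put $\mcB:=\mcO^{\oplus 2} \oplus \mcO(-1)^{\oplus 2}$.
Let $\omega \in H^{0}(\bigwedge^{2}\mcB \otimes \mcO(1))$ be the constant element that pairs the two copies of $\mcO$ with the two copies of $\mcO(-1)$. We view it as a skew isomorphism $\mcB^{\vee}(-1) \to \mcB$.
Let $U$ be the space of surjections
\[
\beta=(\ell_{1},\ell_{2},q_{1},q_{2}) \colon \mcB \to \mcO(1),
\]
where the $\ell_{i}$ are linear forms and the $q_{i}$ are quadratic forms.
It is a non-empty open subset of a vector space of dimension $2 \cdot 5+2 \cdot 14=38$.
For $\beta \in U$, let $\mcE_{\beta}$ be the cohomology bundle of the monad
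\begin{equation}\label{eq-monad}
\mcO(-2) \xrightarrow{\ \omega\beta^{\vee}\ } \mcB \xrightarrow{\ \beta\ } \mcO(1).
\end{equation}

\begin{prop}\label{prop-monad}
The assignment $\beta \mapsto \mcE_{\beta}$ defines a morphism $U \to M_{-1,4} \setminus M^{\wF}_{-1,4}$ whose fibers have dimension at most $20$.
\end{prop}
\begin{proof}
The total Chern class of $\mcE_{\beta}$ is
\[
\frac{(1-H)^{2}}{(1-2H)(1+H)}=1-H+2H^{2}.
\]
So $(c_{1},c_{2})=(-1,4)$.
As $\beta$ is surjective, $\ell_{1}$ and $\ell_{2}$ are linearly independent. Hence $H^{0}(\mcE_{\beta})=0$, and $\mcE_{\beta}$ is stable.
The syzygy $(\ell_{2},-\ell_{1},0,0)$ gives a non-zero section of $\mcE_{\beta}(1)$.
A weak Fano bundle $\mcE$ with these Chern classes has $H^{0}(\mcE(1))=0$ \cite[Lemma~5.6]{FHI}. So $\mcE_{\beta}$ is not weak Fano.

Suppose $\mcE_{\beta} \simeq \mcE_{\gamma}$.
Line bundles on $\Q^{3}$ have no $H^{1}$ or $H^{2}$, and there are no non-zero maps $\mcB \to \mcO(-2)$ or $\mcO(1) \to \mcB$.
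Hence the isomorphism lifts to an isomorphism of the monads (\ref{eq-monad}) \cite[Chapter~II, Lemma~4.1.3]{OSS80}.
That is, there are $g \in \Aut(\mcB)$ and $\lambda,\mu \in \C^{\ast}$ with $\gamma=\lambda\beta g^{-1}$ and $\omega\gamma^{\vee}=\mu g\omega\beta^{\vee}$.
Then
\[
\Omega:=\lambda g^{-1}\omega(g^{-1})^{\vee}-\mu\omega \in H^{0}\bigl({\textstyle\bigwedge^{2}}\mcB \otimes \mcO(1)\bigr)
\]
satisfies $\Omega\beta^{\vee}=0$.
The four entries of $\beta$ form a regular sequence in the homogeneous coordinate ring of $\Q^{3}$.
By exactness of the Koszul complex, $\Omega$ comes from $H^{0}(\bigwedge^{3}\mcB)$. This space is zero, because $\bigwedge^{3}\mcB \simeq \mcO(-1)^{\oplus 2} \oplus \mcO(-2)^{\oplus 2}$.
So $\Omega=0$, and $g$ preserves $\omega$ up to a scalar.

Therefore each fiber lies in one orbit of the group of automorphisms of $\mcB$ that preserve $\omega$ up to a scalar.
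Since $\Sym^{2}\mcB \otimes \mcO(1) \simeq \mcO(1)^{\oplus 3} \oplus \mcO^{\oplus 4} \oplus \mcO(-1)^{\oplus 3}$, this group has dimension
\[
h^{0}(\Sym^{2}\mcB \otimes \mcO(1))+1=3 \cdot 5+4+1=20. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main-moduli}}
Suppose that $M_{-1,4}$ is irreducible.
Its non-empty open subset $M^{\wF}_{-1,4}$ has dimension $18$ \cite[Theorem~1.2]{FHI}, so the complement has dimension at most $17$.
By Proposition~\ref{prop-monad}, the complement has dimension at least $38-20=18$. This is a contradiction. \qed

\end{document}
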